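\documentclass[final,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\view}{view}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\par\noindent\textit{Proof.}}{\hfill $\Box$\par\medskip}

\begin{document}

\begin{frontmatter}

\title{On exact counting in graphs with bounded thinness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonomo and de Estrada gave polynomial-time algorithms for weighted
partition problems on graphs with bounded thinness, and added
domination-type restrictions for graphs with bounded proper
thinness. Their algorithms need a representation of the graph, and
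computing an optimal one is NP-hard. We prove that the solutions of
all these problems can be \emph{counted exactly}, in deterministic
polynomial time, on every class with bounded thinness and with no
representation given. The result holds for weights in any
commutative semiring, and for arbitrary restrictions on the numbers
of neighbors and non-neighbors that a vertex has in each set, up to
a fixed threshold. For example, the independence polynomial and the
domination polynomial of a $k$-thin graph can be computed from the
graph alone in time $n^{O(k^3\log(2k))}$. On an arbitrary graph, the
algorithm returns the correct value or correctly reports that the
graph is not $k$-thin.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

A \emph{$k$-thin representation} of a graph $G$ consists of a linear
order $<$ of its vertices and a partition of them into classes
$V^1,\dots,V^k$, subject to one rule: if $u<v<w$, the vertices $u$
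and $v$ share a class, and $uw$ is an edge, then $vw$ is an edge. A
graph that has such a representation is \emph{$k$-thin}, and the
least possible $k$ is its \emph{thinness}. This parameter is due to
Mannino, Oriolo, Ricci, and Chandran~\cite{MORC}, and it equals one
precisely for interval graphs. Asking the reverse order to obey the
same rule gives the \emph{proper thinness}~\cite{BdE}.

Extending algorithms for stable sets~\cite{MORC} and capacitated
colorings~\cite{BMO}, Bonomo and de Estrada~\cite{BdE} solved in
polynomial time, for fixed $k$, a family of problems that contains
the weighted list matrix partition problems with size restrictions.
For bounded proper thinness they also allowed domination-type
restrictions. They showed moreover that the thinness bounds the
linear MIM-width, so the algorithms for locally checkable problems
on graphs with bounded MIM-width~\cite{BV,BDJ,BTV,GM} apply as well.

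All these algorithms follow a representation, or a decomposition,
that has to be supplied with the input. Finding one is hard.
Shitov~\cite{Shitov} proved that computing the thinness is NP-hard,
and a recent manuscript, reported in~\cite{RBB}, shows that
recognizing $k$-thin graphs is NP-complete for every fixed $k\geq 2$.
The closest published work that dispenses with a decomposition is
that of Bergougnoux, Korhonen, and Razgon~\cite{BKR}. They solve the
stable set problem in quasi-polynomial time on graphs with bounded
sim-width, and hence on graphs with bounded thinness, by branching on
vertices and splitting into connected components.

Here we show that, for fixed $k$, the solutions of every problem in
either family of~\cite{BdE} can be \emph{counted exactly} in
deterministic polynomial time on $k$-thin graphs, \emph{from the
graph alone} (Theorem~\ref{thm:main}). The weights may lie in any
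commutative semiring, so the optimization results of~\cite{BdE} are a
special case, and the hypothesis of proper thinness is not needed.
With a representation, counting is a routine variation of the known
dynamic programs. Without it, we know of no earlier polynomial-time
algorithm that counts exactly even the stable sets of a $2$-thin
graph.

The algorithm never looks for a representation. It branches on how a
solution meets the common neighborhood of a few vertices, and it
splits a subproblem when it falls into independent parts. Combining
branching, components and caching is standard in model
counting~\cite{HD}, and searching through a polynomial family of
components goes back to the algorithms for treewidth
in~\cite{ACP,BT}. The difficulty comes from exactness. A common
neighborhood may contain vertices from anywhere in the unknown order,
and since each solution has to be produced just once, no condition
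imposed on such a set can be forgotten. Our main contribution is a
way of choosing the branchings under which all the accumulated
conditions can be described by a bounded number of vertices.

Section~\ref{sec:def} contains the notation and three lemmas on
neighborhoods. In Section~\ref{sec:poly} we construct a circuit for a
generating polynomial that records what each vertex sees in its
neighborhood. In Section~\ref{sec:count} we describe the family of
counting problems and solve them by means of that circuit.
Section~\ref{sec:conc} discusses what remains open.

\section{Definitions and basic results}\label{sec:def}

Throughout, $G$ is a finite simple graph with vertex set $V$ and
$n=|V|\geq 2$, and $k$, $r$, $d$ are positive integers. We write
$[r]=\{1,\dots,r\}$, and $|A|_d=\min\{d,|A|\}$ for a set $A$. The
closed neighborhood of $v$ is $N[v]$. For $Y\subseteq V$, let
\[
Z(Y)=\bigcap_{y\in Y}N[y]=\{v\in V : Y\subseteq N[v]\},
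\qquad
N_d(Y)=\{v\in V : |Y\cap N[v]|\geq d\}.
\]
In particular $Z(\emptyset)=V$, and $Y\subseteq Z(Z(Y))$. We set
$\cZ=\{Z(Y):|Y|\leq 2k\}$. This family can be listed in time
$n^{O(k)}$.

A \emph{tuple on} $C\subseteq V$ is a sequence $S=(S_1,\dots,S_r)$ of
subsets of $C$, which may overlap. Set operations on tuples are
performed coordinatewise.

For the rest of this section, fix a $k$-thin representation of $G$,
where empty classes are allowed. An \emph{interval} is a nonempty set
$W$ of consecutive vertices. We denote by $W^<$ and $W^>$ the sets of
vertices that come before and after all of $W$, respectively. The
first lemma restates the definition.

\begin{lemma}\label{lem:nested}
Let $W$ be an interval and $c\in[k]$.
\begin{enumerate}[(a)]
\item If $y<y'$ belong to $V^c\cap W^<$, then $N[y]\cap W\subseteq
N[y']\cap W$. Hence $Z(Y)\cap W=N[\min Y]\cap W$ for every nonempty
$Y\subseteq V^c\cap W^<$.
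\item The sets $Z(Y)\cap W\cap V^c$, for $Y\subseteq W^>$, form a
chain under inclusion.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply the definition to $y<y'<w$ with $w\in W$. For (b),
apply it to $u<v<y$ with $u,v\in W\cap V^c$ and $y\in Y$. It shows
that each of these sets is a final segment of $W\cap V^c$.
\end{proof}

The next lemma is close to the fact that $k$-thin graphs have at most
$n^{2k}$ maximal cliques, which is deduced in~\cite{BdE} from a
result of Prisner~\cite{Prisner}.

\begin{lemma}\label{lem:2k}
Every $Y\subseteq V$ has a subset $Y'$ with $|Y'|\leq 2k$ and
$Z(Y')=Z(Y)$. In particular, $Z(Y)\in\cZ$.
\end{lemma}

\begin{proof}
Take $Y'\subseteq Y$ minimal with $Z(Y')=Z(Y)$. For each $y\in Y'$
there is a vertex $x_y$ that lies outside $N[y]$ and inside $N[y']$
for all the other $y'\in Y'$. These vertices are pairwise distinct.
Let $a_y<b_y$ be the two vertices $y$ and $x_y$, and divide $Y'$ into
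two parts according to whether $a_y=y$ or $a_y=x_y$. For distinct
$y,y'$ in the same part, $b_{y'}\in N[a_y]$ and $b_{y'}\notin
N[a_{y'}]$. If $a_y<a_{y'}$ shared a class, the triple
$a_y<a_{y'}<b_{y'}$ would violate the definition. So each part has at
most $k$ elements.
\end{proof}

Part (a) below is a version, for thinness, of the small
representatives used for the $d$-neighbor equivalence
in~\cite{BV,BTV}.

\begin{lemma}\label{lem:rep}
Let $R\subseteq V$.
\begin{enumerate}[(a)]
\item For every interval $W$ there is a set $R^*$ with $R\cap
W\subseteq R^*\subseteq R$ and $|R^*\setminus W|\leq 2kd$, such that
$|R^*\cap N[v]|_d=|R\cap N[v]|_d$ for all $v\in W$.
\item There is a set $R^*\subseteq R$ with $|R^*|\leq 2kd$, such that
$|R^*\setminus N[v]|_d=|R\setminus N[v]|_d$ for all $v\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Keep $R\cap W$. For each $c\in[k]$, keep the last $d$ vertices of
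$R\cap V^c\cap W^<$, and $d$ vertices $y\in R\cap W^>$ for which
$N[y]\cap W\cap V^c$ is largest. When fewer than $d$ are available,
keep them all. If $v\in W$ is adjacent to a vertex of $R$ that was
not kept, then by Lemma~\ref{lem:nested} it is adjacent to $d$
vertices that were kept.

(b) For $h=1,\dots,d$, apply Lemma~\ref{lem:2k} to
$R\setminus(T_1\cup\dots\cup T_{h-1})$, and call $T_h$ the subset
obtained. Let $R^*=T_1\cup\dots\cup T_d$. If $R\setminus R^*$ has a
vertex outside $N[v]$, then so does each of the $d$ disjoint sets
$T_h$.
\end{proof}

\section{Computing a generating polynomial without the
representation}\label{sec:poly}

The \emph{view} of a vertex $v$ in a tuple $S$ on $V$ is
\[
\view(v,S)=\bigl(\{j: v\in S_j\},\ (|S_j\cap N[v]|_d)_{j\in[r]}\bigr).
\]
Take a variable $x_{v,\alpha}$ for each vertex $v$ and each
$\alpha\in 2^{[r]}\times\{0,\dots,d\}^r$, and define
\[
F_G=\sum_{S}\ \prod_{v\in V}x_{v,\view(v,S)},
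\]
where the sum ranges over all the $2^{rn}$ tuples on $V$. A
\emph{circuit} is an acyclic digraph in which each source is a
variable or the constant $0$, and each other node computes the sum or
the product of two earlier nodes. The nodes are called \emph{gates}.
Our aim is to construct a circuit of polynomial size for $F_G$.

Sections~\ref{sec:states} and~\ref{sec:algo} describe the algorithm
and are valid for every graph. Only the analysis, in
Sections~\ref{sec:strategy} and~\ref{sec:short}, uses a
representation.

\subsection{States and transition rules}\label{sec:states}

A \emph{state} $\sigma$ consists of a nonempty set $C\subseteq V$
and, for each $j\in[r]$:
\begin{itemize}
\item a set $X_j\subseteq C$ of vertices whose membership in the
$j$-th set is undecided;
\item a set $R_j\subseteq V\setminus X_j$ of vertices that are
counted as members of the $j$-th set;
\item a family $\cH_j$ of subsets of $C$, called \emph{demands}.
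\end{itemize}
A \emph{tuple of $\sigma$} is a tuple $S$ on $C$ such that, for every
$j$,
\[
S_j\setminus X_j=R_j\cap C
\qquad\text{and}\qquad
|S_j\cap H|\geq d\ \text{ for all } H\in\cH_j .
\]
The polynomial of $\sigma$ is
\[
F_\sigma=\sum_{S\text{ tuple of }\sigma}\ \prod_{v\in C}
x_{v,\view(v,S\cup R)} .
\]
The \emph{initial state} has $C=X_j=V$, $R_j=\emptyset$ and no
demands. Its polynomial is $F_G$.

We require every state to have at least one tuple. We also require it
to be \emph{reduced}: no member of $\cH_j$ has $d$ vertices in $R_j$,
and no member of $\cH_j$ contains another one. Whenever a new state
is formed, we tacitly delete the demands of the first kind and then
the non-minimal ones. This does not change its tuples.

A set $Z\subseteq V$ is \emph{$j$-guaranteed} if $|Z\cap R_j|\geq d$
or $Z$ contains a member of $\cH_j$. In that case $|Z\cap(S_j\cup
R_j)|\geq d$ for every tuple $S$ of $\sigma$. The deletions above do
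not change the guaranteed sets. The two requirements on states give:
\begin{equation}\label{eq:demand}
\text{each $H\in\cH_j$ meets $X_j$ and has no $j$-guaranteed proper
subset.}
\end{equation}
Let $Q_j$ be the set of vertices $v\in V$ for which $N[v]$ is
$j$-guaranteed, that is,
\begin{equation}\label{eq:Q}
Q_j=N_d(R_j)\cup\bigcup_{H\in\cH_j}Z(H).
\end{equation}

We use two rules. Each of them expresses $F_\sigma$ in terms of the
polynomials of some \emph{children} of $\sigma$.

\medskip
\noindent\textit{The query rule.} Let $j\in[r]$ and $Z\subseteq V$.
The \emph{answer} of a tuple $S$ to the query $(j,Z)$ is the word
\emph{large} if $|S_j\cap Z|\geq d$. Otherwise it is the set $S_j\cap
Z$, and we call it a \emph{small} answer. There is one child for each
answer given by some tuple of $\sigma$:
\begin{itemize}
\item for the large answer, add $Z\cap C$ to $\cH_j$;
\item for a small answer $T$, replace $X_j$ by $X_j\setminus Z$ and
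$R_j$ by $R_j\cup T$.
\end{itemize}
The tuples of a child are exactly the tuples of $\sigma$ that give
its answer. So $F_\sigma$ is the sum of the polynomials of the
children. There are at most $(n+1)^d$ of them. An answer occurs if
and only if it is given by the largest possibility for it: we set
$S_j=(X_j\cup R_j)\cap C$, replace its part in $Z$ by $T$ if the
answer is $T$, and check the conditions.

\medskip
\noindent\textit{The split rule.} For two tuples $D$ and $Q$ on $V$,
let $G(D,Q)$ be the spanning subgraph of $G$ that keeps an edge if
and only if its ends can be named $u$ and $v$ so that $u\notin D_j$
and $v\notin Q_j$ for some $j$. Take $Q$ from~\eqref{eq:Q} and any
$D$ with $X_j=C\setminus D_j$ for all $j$. Let $K_1,\dots,K_m$ be the
vertex sets of the components of $G(D,Q)[C]$. We call them the
\emph{components of $\sigma$}. Thus
\begin{equation}\label{eq:comp}
N[v]\cap X_j\subseteq K
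\quad\text{for every component $K$ and every }v\in K\setminus Q_j .
\end{equation}

The \emph{profile} of a tuple on a component $K$ is the list $\pi$ of
its answers $\pi(j,H)$ to the queries $(j,H\cap K)$, for $j\in[r]$
and $H\in\cH_j$. There is a child $\sigma(K,\pi)$ for each component
$K$ and each profile $\pi$ on $K$ of some tuple of $\sigma$. To
define it, let $\cH_j^\pi$ consist of the $H\in\cH_j$ for which
$\pi(j,H)$ is small. Let $U(j,H)$ consist of the first $d$ vertices
of $(H\cap X_j)\setminus K$ in the numbering of the input, or of all
of them if there are fewer. The child has
\begin{align*}
C'&=K, &
X'_j&=(X_j\cap K)\setminus\bigcup_{H\in\cH^\pi_j}H,\\
\cH'_j&=\{H\cap K : H\in\cH_j\setminus\cH^\pi_j\}, &
R'_j&=R_j\cup\bigcup_{H\in\cH^\pi_j}\bigl(\pi(j,H)\cup U(j,H)\bigr).
\end{align*}
The vertices of $U(j,H)$ stand in for the vertices of other
components that complete the demand $H$.

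Give size $d$ to the large answer and size $|T|$ to a small answer
$T$. A sequence of children $\sigma(K_1,\pi_1),\dots,
\sigma(K_m,\pi_m)$ is \emph{compatible} if, for every $j$ and
$H\in\cH_j$, the sizes of $\pi_1(j,H),\dots,\pi_m(j,H)$ add up to at
least $d$.

\begin{lemma}\label{lem:split}
Let $\sigma$ be a state with $h=\sum_j|\cH_j|$ demands.
\begin{enumerate}[(a)]
\item Under either rule, a set that is $j$-guaranteed in $\sigma$ is
$j$-guaranteed in every child.
\item $F_\sigma=\sum\prod_{a=1}^mF_{\sigma(K_a,\pi_a)}$, where the
sum ranges over the compatible sequences.
\item In time $n^{O(dh+r)}$ one can list the children of the split
and construct gates that compute $F_\sigma$ from their polynomials.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a child $\sigma(K,\pi)$ and a tuple $S^0$ of $\sigma$ with
profile $\pi$ on $K$. Let $O_j$ be the union of the sets $H\cap K$
with $H\in\cH^\pi_j$. The union of the corresponding small answers is
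$S^0_j\cap O_j$.

(a) The claim is clear for queries. For a split, it is enough to
check that $|H\cap R'_j|\geq d$ for $H\in\cH^\pi_j$. This holds if
$|U(j,H)|=d$. Otherwise $U(j,H)=(H\cap X_j)\setminus K$, so $R'_j$
contains $S^0_j\cap H$, which has at least $d$ vertices.

(b) We have $K\setminus X'_j=(K\setminus X_j)\cup O_j$ and $R'_j\cap
K=(S^0_j\cap K)\setminus X'_j$. So the tuples of $\sigma(K,\pi)$ are
exactly the tuples $T$ on $K$ that have profile $\pi$ and satisfy
$T_j\setminus X_j=R_j\cap K$ for all $j$. Compatibility says that the
union of such tuples, one for each component, meets all the demands
of $\sigma$. Therefore $S\mapsto(S\cap K_1,\dots,S\cap K_m)$ is a
bijection between the tuples of $\sigma$ and the choices of a
compatible sequence together with a tuple of each of its members.

It remains to compare views. Let $S$ be a tuple of $\sigma$ with
profile $\pi$ on $K$, and let $v\in K$. The sets $S_j\cup R_j$ and
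$(S_j\cap K)\cup R'_j$ agree outside $X_j\setminus K$, and in
particular at $v$. If $v\notin Q_j$, they agree on $N[v]$
by~\eqref{eq:comp}. If $v\in Q_j$, both have at least $d$ vertices in
$N[v]$ by (a). So the two views of $v$ are equal.

(c) There are at most $(n+1)^{dh}$ lists $\pi$ to try for each
component. Such a list occurs if and only if the sets
\[
\bigl(((X_j\cup R_j)\cap C)\setminus O_j\bigr)\cup
\bigcup_{H\in\cH_j^\pi}\pi(j,H)
\]
form a tuple of $\sigma$ with that profile. For $a\in[m]$ and
$e\in\{0,\dots,d\}^h$, let $F_{a,e}$ be the sum of $\prod_{b\leq
a}F_{\sigma(K_b,\pi_b)}$ over the choices of $\pi_1,\dots,\pi_a$
whose sizes, added and truncated at $d$, give the vector $e$. Each
$F_{1,e}$ is a sum of polynomials of children. For $a>1$, $F_{a,e}$
is the sum of $F_{a-1,e'}F_{\sigma(K_a,\pi)}$ over the pairs
$(e',\pi)$ whose truncated sum is $e$. By (b),
$F_\sigma=F_{m,(d,\dots,d)}$.
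\end{proof}

Two states are \emph{equivalent} if they have the same $C$ and, for
every $j$, the same $X_j$, $\cH_j$ and $R_j\cap C$, and the same
values $|R_j\cap N[v]|_d$ for $v\in C$. Equivalent states have the
same tuples, polynomial and components. A rule adds to $R_j$ only
vertices of $X_j$, and it adds the same ones in both states. Hence
the same rule, applied to equivalent states, gives equivalent
children.

\subsection{The algorithm}\label{sec:algo}

Set
\[
\lambda=1+\lfloor\log_{3/2}(160k^2r)\rfloor,\qquad
L=60k^2(\lambda+2),\qquad P=10rdL .
\]
Let $\cU$ be the family of unions of at most $2L$ members of $\cZ$.
Let $\cC$ consist of $V$ and of the vertex sets of the components of
all the graphs $G(D,Q)$ in which
\[
D_j\in\cU,\qquad Q_j=Q'_j\cup N_d(T_j),\qquad Q'_j\in\cU,\qquad
\textstyle\sum_j|T_j|\leq P .
\]
A state is \emph{short} if:
\begin{itemize}
\item $C\in\cC$, and each $X_j$ equals $C\setminus D_j$ for some
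$D_j\in\cU$;
\item each $\cH_j$ has at most $L$ members, all of the form $Z\cap C$
with $Z\in\cZ$;
\item $\sum_j|R_j|\leq P$.
\end{itemize}
We have $|\cU|\leq n^{O(kL)}$, and at most
$\binom{P+r}{r}n^P\leq(4n)^P$ tuples have total size at most $P$. So
the short states can be listed in time $n^{O(rL(k+d))}$.

If $|C|=1$, then $F_\sigma$ is an explicit sum of at most $2^r$
variables. Call a state \emph{solved} if $|C|=1$, or if a gate has
been built for an equivalent short state. The algorithm is the
following.

\begin{enumerate}
\item List the short states.
\item Look for an unsolved short state $\sigma$ and a rule, either
the split or a query $(j,Z)$ with $Z\in\cZ$, all of whose children
are solved. Build gates for $F_\sigma$ by that rule. Repeat while
this is possible.
\item Return the gate of the initial state if it is solved, and
report failure otherwise.
\end{enumerate}

Each repetition of the second step solves a new short state, so the
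running time is $n^{O(rL(k+d))}$. Both rules are valid in every
graph, so a returned circuit always computes $F_G$. We have to prove
that the algorithm does not fail on $k$-thin graphs.

\subsection{Choosing the rules from a
representation}\label{sec:strategy}

From now on, fix a $k$-thin representation of $G$. We use it to
define a finite tree of states. The root is the initial state, the
leaves have $|C|=1$, and the children of any other node are given by
one rule. The tree may be very large and is never constructed. We
will show that each of its inner nodes is equivalent to a short
state. All the notions below refer to one branch of the tree,
followed from the root.

A \emph{scan} of a sequence of distinct vertices $y_1,\dots,y_\ell$,
for the index $j$, applies the queries $(j,Z(Y_h))$ with
$Y_h=\{y_1,\dots,y_h\}$, for $h=1,2,\dots$ in turn. It stops at the
first small answer or at the end of the sequence. By
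Lemma~\ref{lem:2k}, these queries are available to the algorithm. A
scan leaves at most two \emph{probes} of index $j$. The
\emph{positive} probe $Y^+$ is the last set $Y_h$ that got the large
answer, and the \emph{negative} probe $Y^-$ is the set that got a
small answer. Either may be missing, and a scan of the empty sequence
does nothing.

We say that the sequence is \emph{nested on} $T\subseteq V$ if
$N[y_1]\cap T\supseteq\dots\supseteq N[y_\ell]\cap T$.

\begin{lemma}\label{lem:scan}
Consider a scan for the index $j$.
\begin{enumerate}[(a)]
\item At its end, $Z(Y^+)\cap C$ is $j$-guaranteed, and $Y^+\subseteq
Z(Z(Y^+))\subseteq Q_j$.
\item If the sequence is nested on $T$, then each of its vertices $y$
belongs to $Y^+$ or satisfies $N[y]\cap T\subseteq Z(Y^-)$.
\item At each moment of the scan, at most one demand created by it is
present. At its end, this can only be $Z(Y^+)\cap C$.
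\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the query rule and Lemma~\ref{lem:split}(a).
For (b), if $y_g$ is not in a positive probe, then $Y^-=Y_h$ exists
and $h\leq g$. So $N[y_g]\cap T$ lies in $N[y_1],\dots,N[y_h]$. For
(c), the sets $Z(Y_h)\cap C$ form a decreasing chain, and we
apply~\eqref{eq:demand}.
\end{proof}

By (c), between scans we can \emph{label} each demand $H\in\cH_j$
with a probe $Y$ of index $j$ such that $H=Z(Y)\cap C$. In a split,
$H\cap K$ inherits the label of $H$. If two demands become equal, we
keep either label. A probe is \emph{closed} if it is negative, or if
at some split it was the label of a demand that got a small answer.
Let $D_j$ be the union of the sets $Z(Y)$ over all the closed probes
$Y$ of index $j$.

Along a branch, $C$ only shrinks, while $D_j$ and $Q_j$ only grow,
the latter by Lemma~\ref{lem:split}(a). Moreover, at every node
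\begin{equation}\label{eq:inv}
X_j=C\setminus D_j\text{ for all $j$,\quad and no edge of $G(D,Q)$
leaves $C$.}
\end{equation}
The first statement follows from the two rules. The second holds at
the root and is preserved when $D$ and $Q$ grow. It implies that the
components of a state are components of $G(D,Q)$, so it is also
preserved by splits.

The rules are applied in \emph{rounds} $t=1,2,\dots$ Round $t$ starts
at a state with $|C|\geq 2$ and comes with an interval
$I=I_t\supseteq C$, where $I_1=V$. Some scans place \emph{marks} on
vertices, and a vertex may carry several marks. Round $t$ has four
steps.

\begin{enumerate}[{Step} 1.]
\item Give two weights to each $x\in I$. The first is the sum of
$(3/2)^{t-1-s}$ over the marks on $x$, where $s$ is the round in
which the mark was placed. The second is $|\{j:x\in R_j\}|$. For each
weight choose a median, that is, a vertex of $I$ that has at most
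half of the weight of $I$ strictly on each side. Partition $I$ into
at most five intervals, called \emph{blocks}: the medians, as
singletons, and the maximal intervals that remain.

\item For each $j\in[r]$ and $c\in[k]$, scan $V^c\cap I^<$ in an
order nested on $I$, and scan all of $I^>$ in an order nested on
$I\cap V^c$.

\item For each $j\in[r]$, each block $W$ and each $c\in[k]$, let
\[
A=(C\cap W\cap V^c)\setminus Q_j,
\]
with $Q_j$ taken at the start of the round. Scan $A$ in an order
nested on $W^>$ and, for each $i\in[k]$, in an order nested on
$W^<\cap V^i$.

Then, for each probe $Y$ left by these $k+1$ scans, run a
\emph{follow-up scan} of $\{z\in A:z\geq\min Y\}$ in increasing
order, $z_1<z_2<\cdots$. If its last query uses
$\{z_1,\dots,z_e\}$, place one mark on $z_1$ and one on $z_e$.

\item Apply the split rule. A child with one vertex is a leaf. Any
other child starts round $t+1$, and $I_{t+1}$ is the block that
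contains its vertex set.
\end{enumerate}

The nested orders exist by Lemma~\ref{lem:nested}. The next lemma
shows that Step~4 is well defined. The follow-up scans play no role
in it. They are needed in Lemma~\ref{lem:tame}.

\begin{lemma}\label{lem:sep}
At the end of Step~3, let $j\in[r]$ and let $uv$ be an edge of $G$.
Suppose that $u$ lies in no set $Z(Y^-)$, where $Y^-$ is a negative
probe of index $j$ of the current round.
\begin{enumerate}[(a)]
\item If $u\in I$ and $v\notin I$, then $v$ belongs to a positive
probe of index $j$ left by Step~2 of this round.
\item If $v\in C$ and $u$ is outside the block of $v$, then $v\in
Q_j$.
\end{enumerate}
Consequently, every component of the state lies in one block.
\end{lemma}

\begin{proof}
In (a), $v$ occurs in a sequence of Step~2 that is nested on a set
containing $u$. In (b), either $v$ was in $Q_j$ at the start of the
round, or it occurs in such a sequence of Step~3. Both statements now
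follow from Lemma~\ref{lem:scan}. By (b), no edge of $G(D,Q)[C]$
joins two blocks.
\end{proof}

Each block is a proper subset of $I$, so the tree is finite. We
record some counts for one round. For fixed $j$ and $c$, Step~3 runs
at most $5\cdot 3(k+1)\leq 30k$ scans, which leave at most $60k$
probes. At most $5\cdot 2(k+1)\leq 20k$ of them are follow-up scans.
So a round runs at most $32k^2$ scans for each index, and it places
at most $40k^2r$ marks in total.

\subsection{Bounding the description of the states}\label{sec:short}

A probe $Y$ is \emph{tame} for an interval $I$ if one of the
following holds:
\begin{enumerate}[(T1)]
\item $Y\subseteq I^>$;
\item $Y\subseteq V^c\cap I^<$ for some $c$;
\item $Z(Y)\cap I\subseteq Z(Y')$ for an existing negative probe $Y'$
of the same index that satisfies (T2).
\end{enumerate}
A probe that is tame for $I$ is tame for every subinterval of $I$.
Tame probes have a simple effect on $I$ by Lemma~\ref{lem:nested}, so
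their number will not matter. The key fact is that few probes are not
tame.

\begin{lemma}\label{lem:tame}
At the start of round $t$, at most $60k^2(\lambda+1)$ probes of each
index are not tame for $I_t$.
\end{lemma}

\begin{proof}
Let $\Phi_t$ be the total first weight of $I_t$ in Step~1. The
interval $I_{t+1}$ has at least two vertices, so it lies strictly on
one side of each median. Thus $\Phi_1=0$ and
\[
\Phi_{t+1}\leq\tfrac32\cdot\tfrac12\,\Phi_t+40k^2r ,
\]
which gives $\Phi_t\leq 160k^2r$. By the choice of $\lambda$, for
every $t$,
\begin{equation}\label{eq:age}
\text{no mark placed in a round $s<t-\lambda$ lies in $I_t$.}
\end{equation}

The probes of Step~2 satisfy (T1) or (T2) from their creation. Fix
$j$ and $c$, and consider the probes left by Step~3 for this pair. If
there are any, let $t'\leq t$ be the last round at whose start
$(C\cap V^c)\setminus Q_j$ was nonempty. Let $v$ be a vertex of that
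set, so $v\in I_{t'}$. No probe is created for $j$ and $c$ after
round $t'$. We claim that those created in a round $s<t'-\lambda$ are
tame for $I_{t'}$, and hence for $I_t$. This leaves at most
$\lambda+1$ rounds with at most $60k$ probes each, and summing over
$c$ proves the lemma.

Consider a follow-up scan of such a round $s$, with $W$, $A$ and
$z_1,\dots,z_e$ as in Step~3. Let $Y$ be the probe that caused this
scan or a probe left by it. Every probe in the claim arises in this
way. We have $Y\subseteq A\subseteq V^c$ and $\min Y=z_1$.
By~\eqref{eq:age}, neither $z_1$ nor $z_e$ lies in $I_{t'}$.

\emph{Case 1: $I_{t'}$ lies before $z_1$.} Then $Y$ satisfies (T1).

\emph{Case 2: $I_{t'}$ lies between $z_1$ and $z_e$.} Then $v\in W$.
Since $C$ only shrinks and $Q_j$ only grows, $v\in A$. So $v=z_g$ for
some $g<e$, and $v$ belongs to the positive probe of the follow-up
scan. By Lemma~\ref{lem:scan}(a), $v$ entered $Q_j$ in round $s$.
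This contradicts the choice of $v$.

\emph{Case 3: $I_{t'}$ lies after $z_e$.} If the last answer of the
follow-up scan was large, then $z_e=\max A$ and $Y$ satisfies (T2).
Otherwise $Y'=\{z_1,\dots,z_e\}$ is a negative probe that satisfies
(T2). By Lemma~\ref{lem:nested}(a),
\[
Z(Y)\cap I_{t'}\subseteq N[z_1]\cap I_{t'}=Z(Y')\cap I_{t'},
\]
so $Y$ satisfies (T3).
\end{proof}

By a \emph{state of round $t$} we mean one to which a rule is applied
in that round. Every inner node of the tree is a state of some round.

\begin{lemma}\label{lem:bounds}
Every state of round $t$ has the following properties, where $I=I_t$.
\begin{enumerate}[(a)]
\item For each $j$ there is $D^*_j\in\cU$ with $D^*_j\cap I=D_j\cap
I$ that contains $Z(Y^-)$ for every negative probe $Y^-$ of index $j$
left so far in this round.
\item $|\cH_j|\leq L$ for each $j$.
\item There are sets $R^*_j$ with $R_j\cap I\subseteq R^*_j\subseteq
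R_j$ and $\sum_j|R^*_j|\leq P$, such that $|R^*_j\cap
N[v]|_d=|R_j\cap N[v]|_d$ for all $v\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a probe \emph{old} if it was created before round $t$. Tameness
refers to $I$ and to the start of round $t$.

(a) We select some closed probes of index $j$. Take the negative
probes of this round, and the old closed probes that are not tame.
For each class $c$, take also an old closed probe $Y\subseteq I^>$
for which $Z(Y)\cap I\cap V^c$ is largest, and an old closed probe
$Y\subseteq V^c\cap I^<$ for which $\min Y$ is largest, if they
exist. Let $D^*_j\subseteq D_j$ be the union of the sets $Z(Y)$ of
the selected probes. Their number is at most
$32k^2+60k^2(\lambda+1)+2k\leq L$, so $D^*_j\in\cU$ by
Lemma~\ref{lem:2k}. By Lemma~\ref{lem:nested}, $D^*_j$ contains
$Z(Y)\cap I$ for every old closed probe satisfying (T1) or (T2).
Since negative probes are closed, the same follows for (T3).

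(b) Consider the end of Step~2, and a demand $H=Z(Y)\cap C$ in
$\cH_j$ whose label $Y$ is old and tame. By~\eqref{eq:demand}
and~\eqref{eq:inv}, $H\not\subseteq D_j$. This excludes (T3). We show
that $H\supseteq Z(Y^+)\cap C$ for a positive probe $Y^+$ of index
$j$ left by this Step~2.

Suppose that $Y$ satisfies (T2), and let $y=\min Y$. Then $H=N[y]\cap
C$. By Lemma~\ref{lem:scan}(b) and $H\not\subseteq D_j$, the vertex
$y$ belongs to the positive probe $Y^+$ of the scan of $V^c\cap I^<$.
So $Z(Y^+)\cap C\subseteq H$.

Suppose that $Y$ satisfies (T1). Choose $u\in H\setminus D_j$, and
let $V^c$ be its class. Every $y\in Y$ is adjacent to $u$. By
Lemma~\ref{lem:scan}(b), all of $Y$ lies in the positive probe $Y^+$
of the scan of $I^>$ nested on $I\cap V^c$. Again $Z(Y^+)\cap
C\subseteq H$.

As $Z(Y^+)\cap C$ is $j$-guaranteed, \eqref{eq:demand} gives
$H=Z(Y^+)\cap C$. So, at the end of Step~2, every member of $\cH_j$
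is one of these at most $2k$ sets or has an old label that is not
tame. Hence $|\cH_j|\leq 2k+60k^2(\lambda+1)$ at that moment, in
every round. Until the end of the next Step~2, at most $32k^2$ scans
are run for $j$. Each adds at most one demand by
Lemma~\ref{lem:scan}(c), and a split does not increase their number.
There are no demands before Step~3 of the first round. So
$|\cH_j|\leq L$ at all times.

(c) A scan adds fewer than $d$ vertices to $R_j$, and a split adds
fewer than $2d$ for each demand. By (b), a round adds at most
$32k^2d+2dL\leq 3dL$ vertices to each $R_j$. Let $\rho_t$ be the
value of $\sum_j|R_j\cap I_t|$ at the start of round $t$. Then
$\rho_1=0$, and the choice of the second median gives
$\rho_{t+1}\leq\rho_t/2+3rdL$. So $\rho_t\leq 6rdL$, and
$\sum_j|R_j\cap I|\leq 9rdL$ throughout round $t$. Now
Lemma~\ref{lem:rep}(a) gives sets $R^*_j$ of total size at most
$9rdL+2kdr\leq P$.
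\end{proof}

\begin{lemma}\label{lem:short}
Every inner node of the tree is equivalent to a short state.
\end{lemma}

\begin{proof}
Let $I\supseteq C$ be the interval of its round. Replacing each $R_j$
by the set $R^*_j$ of Lemma~\ref{lem:bounds} gives an equivalent
state. We have $X_j=C\setminus D^*_j$ and $|\cH_j|\leq L$, and every
demand has the form $Z\cap C$ with $Z\in\cZ$. It remains to prove
that $C\in\cC$. As $V\in\cC$, it is enough to show that every
component $K$ produced by a split belongs to $\cC$.

Consider the state to which that split is applied. From now on let
$I$, $D$, $Q$, $\cH_j$, $D^*$ and $R^*$ refer to that state, and put
\[
Q^*_j=N_d(R^*_j)\cup\bigcup_{H\in\cH_j}Z(H)\cup\bigcup_{Y^+}Z(Z(Y^+)),
\]
where $Y^+$ ranges over the positive probes of index $j$ left by
Step~2 of its round. By Lemma~\ref{lem:2k}, the last two unions
consist of at most $L+2k\leq 2L$ members of $\cZ$. So the components
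of $G(D^*,Q^*)$ belong to $\cC$. We show that $K$ is one of them.

By~\eqref{eq:Q}, Lemma~\ref{lem:scan}(a) and
Lemma~\ref{lem:bounds}(c), $Q^*_j\cap I=Q_j\cap I$. Hence
$G(D^*,Q^*)$ and $G(D,Q)$ induce the same graph on $I$.
By~\eqref{eq:inv}, $K$ is a component of $G(D,Q)$. So in $G(D^*,Q^*)$
it is connected and has no neighbor in $I\setminus K$.

Finally, let $xy$ be an edge of $G$ with $x\in K$ and $y\notin I$,
and let $j\in[r]$. Lemma~\ref{lem:sep}(a), with $u=x$ and $v=y$,
gives $x\in D^*_j$ or $y\in Q^*_j$. Lemma~\ref{lem:sep}(b), with
$u=y$ and $v=x$, gives $y\in D^*_j$ or $x\in Q_j\cap I\subseteq
Q^*_j$. So $xy$ is not an edge of $G(D^*,Q^*)$.
\end{proof}

\begin{theorem}\label{thm:circuit}
There is a deterministic algorithm that, given a graph $G$ and
positive integers $k$, $r$, $d$, runs in time
$n^{O(rk^2(k+d)\log(2kr))}$ and either returns a circuit for $F_G$ or
correctly reports that $G$ is not $k$-thin. Every monomial computed
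at a gate of the circuit has at most one factor $x_{v,\alpha}$ for
each vertex $v$.
\end{theorem}

\begin{proof}
Run the algorithm of Section~\ref{sec:algo}. The time bound follows
from $L=O(k^2\log(2kr))$. The last statement holds because only
polynomials on disjoint vertex sets are multiplied.

Suppose that $G$ is $k$-thin. We show, from the leaves up, that every
node of the tree is solved when the algorithm stops. The leaves are
solved by definition. An inner node is equivalent to a short state
$\sigma$ by Lemma~\ref{lem:short}. The rule of the node is available
for $\sigma$, and the children it produces are equivalent to those of
the node. These are solved by induction, so the algorithm cannot stop
while $\sigma$ is unsolved. In particular, the initial state is
solved.
\end{proof}

\section{Solving counting problems on graphs with bounded
thinness}\label{sec:count}

We now describe the family of problems. Besides the information in a
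view, it allows restrictions on non-neighbors and on global weights.
For a tuple $S$, let $J_S(v)=\{j:v\in S_j\}$.

\medskip
\noindent\textit{Instance:}
\begin{itemize}
\item A graph $G$, with no order or partition of its vertices.
\item For each vertex $v$, a function
\[
w_v:2^{[r]}\times\{0,\dots,d\}^r\times\{0,\dots,d\}^r\to\mathbb{K},
\]
where $\mathbb{K}$ is a commutative semiring. The value zero forbids
a configuration.
\item For each vertex $v$, a function $b_v:2^{[r]}\to\{0,\dots,q\}^p$.
\item A set $B\subseteq\{0,\dots,nq\}^p$.
\end{itemize}

\noindent\textit{Question:} compute
\[
\sum_S\ \prod_{v\in V}w_v\Bigl(J_S(v),\ (|S_j\cap N[v]|_d)_{j\in[r]},\
(|S_j\setminus N[v]|_d)_{j\in[r]}\Bigr),
\]
where $S$ ranges over the tuples on $V$ with $\sum_{v\in
V}b_v(J_S(v))\in B$.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given an instance and a
positive integer $k$, either computes this sum or correctly reports
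that $G$ is not $k$-thin. It takes
\[
n^{O(rk^2(k+d)\log(2kr))}\,(nq+1)^{O(p)}
\]
steps, where an operation of $\mathbb{K}$ counts as one step.
\end{theorem}

\begin{proof}
For $T\subseteq V$, define $\nu_T:V\to\{0,\dots,d\}$ by
$\nu_T(v)=|T\setminus N[v]|_d$. For disjoint $T$ and $T'$,
\begin{equation}\label{eq:nu}
\nu_{T\cup T'}=\min\{d,\nu_T+\nu_{T'}\}.
\end{equation}
First check that every set $T$ of $2kd+1$ vertices has a proper
subset $T'$ with $\nu_{T'}=\nu_T$. If this fails, $G$ is not $k$-thin
by Lemma~\ref{lem:rep}(b). If it holds, then by~\eqref{eq:nu} any set
with more than $2kd$ vertices can be shrunk without changing its
function. So $\cN=\{\nu_T:|T|\leq 2kd\}$ contains $\nu_T$ for every
$T\subseteq V$. Next, apply Theorem~\ref{thm:circuit}. We may assume
that it returns a circuit for $F_G$.

A monomial at a gate involves a set $C$ of vertices, and its
variables determine a tuple $S$ on $C$. Define its \emph{signature}
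as
\[
\Bigl((\nu_{S_j})_{j\in[r]},\ \sum_{v\in C}b_v(J_S(v))\Bigr)
\in\cN^r\times\{0,\dots,nq\}^p .
\]
Two monomials that are multiplied at a gate involve disjoint sets of
vertices. By~\eqref{eq:nu}, their signatures determine the signature
of their product.

Fix $\mu=(\mu_1,\dots,\mu_r)\in\cN^r$, and give the variable
$x_{v,(J,a)}$ the value $w_v(J,a,(\mu_j(v))_{j\in[r]})$. For each
gate and signature, compute the total value of the monomials of the
gate that have that signature. At a sum gate we add two tables. At a
product gate we go over all pairs of signatures. At the output gate,
add the entries whose signature is $(\mu,\beta)$ with $\beta\in B$.
The result is the contribution of the tuples $S$ with
$\nu_{S_j}=\mu_j$ for all $j$.

Adding these results over all $\mu$ counts every tuple of the sum
exactly once, with its correct weight. As $|\cN|\leq(n+1)^{2kd}$, the
time bound follows.
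\end{proof}

Let us recall the problems of Bonomo and de Estrada~\cite{BdE}. One
looks for a fixed number of vertex sets $S_1,\dots,S_r$ that optimize
a linear objective, under restrictions of the following kinds:
\begin{enumerate}[(i)]
\item a list of the permitted values of $J_S(v)$, for each vertex
$v$;
\item a matrix that declares some sets to be stable or cliques, and
some pairs of sets to be joined by no edge or by all the edges;
\item lower and upper bounds on the weights of unions and
intersections of the sets, for a fixed number of polynomially bounded
nonnegative integer weight functions;
\item for proper thinness only, a lower bound in $\{0,1\}$ and an
upper bound in $\{1,\infty\}$ on the number of vertices of $S_i$ in
the open or closed neighborhood of each vertex of $S_j$.
\end{enumerate}

\begin{corollary}\label{cor:BdE}
Fix $k$ and a problem with restrictions (i)--(iv) and an objective
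with rational coefficients. Given a $k$-thin graph without a
representation, one can compute in polynomial time the number of
feasible solutions, the optimum value, and the number of optimal
solutions. Given an integer $m$ in binary, one can also find in
polynomial time the $m$-th feasible or optimal solution in
lexicographic order.
\end{corollary}

\begin{proof}
Take $d=3$. The arguments of $w_v$ determine $J_S(v)$, whether $v$
has zero, one or more neighbors in each set, and whether it has a
non-neighbor in each set. So (i), (ii) and (iv) are expressed by zero
values of $w_v$. Each quantity bounded in (iii) is a sum over the
vertices $v$ of a function of $J_S(v)$, and there is a fixed number
of such quantities. So (iii) is expressed by $b_v$ and $B$, with $p$
fixed and $q$ polynomial in $n$.

To count feasible solutions, use the nonnegative integers and weights
$0$ and $1$. For optimal solutions, use the semiring formed by a zero
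element and the pairs $(z,a)$, with $z$ rational and $a$ a positive
integer. The product of $(z,a)$ and $(z',a')$ is $(z+z',aa')$. Their
sum is $(z,a+a')$ if $z=z'$, and is the pair with the better first
entry otherwise. A permitted configuration of $v$ gets weight
$(z,1)$, where $z$ is the contribution of $v$ to the objective. Each
gate sums over at most $2^{rn}$ tuples, so all the numbers have
polynomial length.

The value of $J_S(v)$ can be prescribed by further zero weights. We
can therefore fix these values one vertex at a time, counting the
extensions of each choice, until we reach the $m$-th solution.
\end{proof}

In particular, a uniformly random index $m$ yields a solution with
exactly the uniform distribution. We list some concrete cases.

\begin{corollary}\label{cor:examples}
Given a $k$-thin graph without a representation, one can count its
stable sets, maximal stable sets, cliques, dominating sets, total
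dominating sets and minimal dominating sets of each size in time
$n^{O(k^3\log(2k))}$. For fixed $k$, the list homomorphisms to a
fixed graph and the equitable colorings with a fixed number of colors
can be counted in polynomial time.
\end{corollary}

\begin{proof}
The first five families are instances with $r=p=q=1$ and $d=2$. For
minimal dominating sets take $r=d=2$. Require $S_1$ to be dominating,
$S_2$ to be exactly the set of vertices $v$ with $|N[v]\cap S_1|=1$,
and $N[u]$ to meet $S_2$ for every $u\in S_1$. As $S_1$ determines
$S_2$, each minimal dominating set is counted once. The last two
problems only need restrictions (i)--(iii).
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} also applies to complements of $k$-thin
graphs. Indeed, the arguments of $w_v$ in the complement of $G$, for
the threshold $d$, are determined by its arguments in $G$ for the
threshold $d+1$.
\end{remark}

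\begin{remark}
Unless P${}={}$NP, neither $r$ nor $d$ can be left unbounded, even
when a representation is given. Coloring is NP-complete on $2$-thin
graphs when the number of colors is part of the
input~\cite{BBOSSS}. With $r=1$ and $d=n$ one can maximize
$\sum_{v\notin S_1}|S_1\cap N[v]|$. This is the maximum cut problem,
which is NP-hard on interval graphs~\cite{ABMR}.
\end{remark}

\section{Conclusions and open problems}\label{sec:conc}

We have shown that the problems of~\cite{BdE}, and the larger family
of Section~\ref{sec:count}, admit exact counting in deterministic
polynomial time under the sole hypothesis of bounded thinness. One
circuit, which depends only on $G$, $k$, $r$ and $d$, serves for all
of them. The algorithm may also succeed on graphs that are not
$k$-thin, so there is no conflict with the hardness of recognition.

We were not able to settle the following questions.

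\begin{itemize}
\item Can stable sets be counted exactly in polynomial time on graphs
with bounded (linear) MIM-width, when no decomposition is given? Our
proof does not extend to them. Lemma~\ref{lem:2k} fails for
complements of perfect matchings, which have linear MIM-width one,
and Lemma~\ref{lem:tame} relies on a single partition serving for
all the cuts of the order. The whole of Theorem~\ref{thm:main} cannot
extend unless P${}={}$NP, since maximum clique is NP-hard for bounded
linear MIM-width (see~\cite{BDJ}).

\item For fixed $r$ and $d$ our exponent is $O(k^3\log(2k))$. With a
representation, the exponent obtained in~\cite{BdE} for restrictions
(i)--(iii) is linear in $k$. Is a linear exponent possible for exact
counting without it?

\item Can connected dominating sets, or induced forests, be counted
exactly in polynomial time on $k$-thin graphs without a
representation?
\end{itemize}

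\begin{thebibliography}{99}

\bibitem{ABMR} R.~Adhikary, K.~Bose, S.~Mukherjee, B.~Roy, Complexity
of maximum cut on interval graphs, Discrete Comput. Geom. 70 (2023)
307--322.

\bibitem{ACP} S.~Arnborg, D.G.~Corneil, A.~Proskurowski, Complexity
of finding embeddings in a $k$-tree, SIAM J. Algebraic Discrete
Methods 8 (1987) 277--284.

\bibitem{BV} R.~Belmonte, M.~Vatshelle, Graph classes with structured
neighborhoods and algorithmic applications, Theoret. Comput. Sci. 511
(2013) 54--65.

\bibitem{BDJ} B.~Bergougnoux, J.~Dreier, L.~Jaffke, A logic-based
algorithmic meta-theorem for mim-width, in: Proc. SODA 2023;
arXiv:2202.13335.

\bibitem{BKR} B.~Bergougnoux, T.~Korhonen, I.~Razgon, New width
parameters for independent set: one-sided-mim-width and
neighbor-depth, in: Proc. WG 2023; arXiv:2302.10643.

\bibitem{BdE} F.~Bonomo, D.~de Estrada, On the thinness and proper
thinness of a graph, Discrete Appl. Math. 261 (2019) 78--92;
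arXiv:1704.00379.

\bibitem{BMO} F.~Bonomo, S.~Mattia, G.~Oriolo, Bounded coloring of
co-comparability graphs and the pickup and delivery tour combination
problem, Theoret. Comput. Sci. 412 (2011) 6261--6268.

\bibitem{BBOSSS} F.~Bonomo-Braberman, E.~Brandwein, F.S.~Oliveira,
M.S.~Sampaio Jr., A.~Sansone, J.L.~Szwarcfiter, Thinness and its
variations on some graph families and coloring graphs of bounded
thinness, arXiv:2303.06070.

\bibitem{BT} V.~Bouchitt\'e, I.~Todinca, Treewidth and minimum
fill-in: grouping the minimal separators, SIAM J. Comput. 31 (2001)
212--232.

\bibitem{BTV} B.-M.~Bui-Xuan, J.A.~Telle, M.~Vatshelle, Fast dynamic
programming for locally checkable vertex subset and vertex
partitioning problems, Theoret. Comput. Sci. 511 (2013) 66--76.

\bibitem{GM} C.L.~Gonzalez, F.~Mann, On $d$-stable locally checkable
problems parameterized by mim-width, Discrete Appl. Math. 347 (2024)
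1--22.

\bibitem{HD} J.~Huang, A.~Darwiche, The language of search, J.
Artificial Intelligence Res. 29 (2007) 191--219.

\bibitem{MORC} C.~Mannino, G.~Oriolo, F.~Ricci, S.~Chandran, The
stable set problem and the thinness of a graph, Oper. Res. Lett. 35
(2007) 1--9.

\bibitem{Prisner} E.~Prisner, Graphs with few cliques, in: Graph
Theory, Combinatorics, and Algorithms, Wiley, 1995, pp. 945--956.

\bibitem{RBB} B.~Rivero, E.~Brandwein, F.~Bonomo-Braberman, Proper
thinness at most 2: threshold and trivially perfect graphs,
arXiv:2611.23576 (2026).

\bibitem{Shitov} Y.~Shitov, Graph thinness: a lower bound and
complexity, Pacific J. Math. 339 (2025) 333--343.

\end{thebibliography}

\end{document}
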